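# A short proof of Diepholz's character formula for the locally analytic principal series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Diepholz's formula for the $\mathfrak n$-character of the locally analytic principal series of an Iwahori subgroup. The proof rests on the fact that the duals of the completed distribution algebras are closed under pointwise multiplication. It does not need the original assumptions that the group is split and the ground field unramified. The same method recovers the characters of smooth representations. It also shows that the formula announced for $\mathrm{SL}_2(\mathbb Q_p)$ has to be corrected.

**Contents**

Introduction

I. Distribution algebras and their duals (Sections 1–2)

II. Calculation of $\mathfrak n$-characters (Sections 3–5)

## Introduction

The character of an admissible smooth representation of a $p$-adic group can be read off from the traces on its finite-dimensional spaces of invariants. A locally analytic representation $V$ is not exhausted by such spaces. Diepholz [2] proposed a substitute. He approximates the dual of $V$ by Banach modules $M_{(H,r)}$, forms the formal characters of a compact torus on the quotients $M_{(H,r)}/\mathfrak n^kM_{(H,r)}$, and passes to the limit, first in $k$ and then in $(H,r)$. The result, if it exists, is the $\mathfrak n$-character of $V$.

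His main theorem on general reductive groups is [2], Theorem 13.1. For a split group over an unramified extension $L$ of $\mathbb Q_p$, it says that the principal series of the Iwahori subgroup induced from $\chi$ has the $\mathfrak n$-character

$$\theta(s)=\chi(s)\prod_{j}\frac{1}{(1-a_j(s)^{-1})\,|1-a_j(s)^{-1}|_L}$$

at regular elements $s$, where the $a_j$ are the roots in $\mathfrak n$. We prove this for every connected reductive group and every finite extension $L$ (Theorem 3.1), with his definition unchanged.

The only earlier proof known to us is the original one. It uses an elementary divisor theorem for uniform groups, the structure theorem of Frommer and Kohlhaase ([6], [9]), a decomposition due to Frommer and Orlik–Strauch ([6], [10]), and a comparison of two filtrations by repeated commutation. It then calculates the torus action in an explicit Banach basis.

We work with functions instead. For large $(H,r)$ the dual of $M_{(H,r)}$ is an *algebra* of functions on a compact unipotent group $N_0$. It contains the coordinates and is stable under $\mathfrak n$, hence under all partial derivatives. This forces its $\mathfrak n$-adically finite part to be

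$$\{\text{polynomials}\}\otimes\{\text{functions on a finite set }N_0/\Lambda\}.$$

The first factor contributes a geometric series. The second contributes a number of fixed points, which is the inverse of a Jacobian. Sections 1–3 contain the whole proof. Apart from standard facts on $p$-adic Lie groups and reductive groups, it uses only the foundations of Schneider–Teitelbaum [12] recalled in Section 1. No result of [2] is used.

Several ingredients have precedents.

- The description by $\mathfrak n$-adically finite vectors is the motivation given in [2], where their relation to locally polynomial functions is also stated. For the latter see also Emerton [5] and Jones [8].
- Lemma 2.1 reproves norm comparisons from Schmidt [11] and [2], Proposition 7.5. For its first part compare Johansson–Newton [7], Lemma 3.2.4, and Agrawal–Strauch [1].
- The projection in Lemma 3.4 is a weak form of the Frommer–Orlik–Strauch decomposition.
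- The differentiation argument in Lemma 3.2 is familiar from Kashiwara's equivalence for $\mathcal D$-modules.
- The Jacobian in Lemma 3.3 is the one in the classical calculation of induced characters by Harish-Chandra and van Dijk [3].

The last two sections treat the other two theorems of [2] and are not needed for Theorem 3.1. Neither theorem can be reproved in full, since neither holds as printed. Section 4 shows that the classical character of a smooth representation is its $\mathfrak n$-character. It also gives a counterexample to the converse asserted in [2], Theorem 10.5. Section 5 shows that [2], Theorem 12.7, on $\mathrm{SL}_2(\mathbb Q_p)$, fails already for the trivial inducing character, and proves a corrected formula for suitable radii.

# I. Distribution algebras and their duals

**Notations.** Let $C\,|\,K\,|\,L\,|\,\mathbb Q_p$ be complete valued fields, with $L$ finite over $\mathbb Q_p$, $K$ discretely valued and $C$ algebraically closed. We take $|p|=p^{-1}$, and $|\ |_L$ is the normalized absolute value of $L$. Put $\kappa=1$ for odd $p$ and $\kappa=2$ for $p=2$. The set $\mathbb N$ contains $0$.

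Let $G$ be the group of $L$-points of a connected reductive group, $S$ a maximal split torus, and $P\supset S$ a minimal parabolic subgroup. Let $N$ be the unipotent radical of the opposite parabolic subgroup. The Lie algebras are $\mathfrak g,\mathfrak p,\mathfrak n$. We fix a compact open subgroup $G_0\subset G$ and a compact subgroup $S_0\subset S\cap G_0$. Group elements are identified with their Dirac distributions.

## 1. Definition of $\mathfrak n$-characters

Following [2], Section 9, let $\Xi$ be the set of pairs $\xi=(H,r)$ of the following kind. The number $r$ lies in $p^{\mathbb Q}\cap[p^{-1},1)$. The group $H\subset G_0$ is an open normal uniform pro-$p$ subgroup such that $\operatorname{Log}H$ is an $o_L$-lattice spanned by root space vectors (zero weight allowed) and contained in a fixed small neighbourhood of $0$. In particular

$$\operatorname{Log}H=(\operatorname{Log}H\cap\mathfrak n)\oplus(\operatorname{Log}H\cap\mathfrak p).\tag{1}$$

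The definition presupposes that such $H$ exist, as they do for Iwahori subgroups.

The preorder on $\Xi$ is generated by the relations $(H,r)\le(H',r')$, imposed whenever there are $k,k'\in\mathbb N$ with

$$H'^{p^{k'}}\subset H^{p^k},\qquad r'^{p^{k'}}\ge r^{p^k}\ge p^{-1},\tag{2}$$

and $r'^{\kappa p^{k'+m}}\ge p^{-1}$. Here $p^m$ is the exponent of $\operatorname{Log}H^{p^k}/\operatorname{Log}H'^{p^{k'}}$. For fixed $H'$, any sequence $r'\to1$ is cofinal. "For large $\xi$" means "for all $\xi\ge\xi_0$, for some $\xi_0$". We always write $\rho=r^\kappa$.

Let $D$ and $\tilde D$ be the algebras of $K$-valued locally $L$-analytic and locally $\mathbb Q_p$-analytic distributions on $G_0$. The first is a quotient of the second, and $K[G_0]$ is dense in both. We use the following facts from [12], Sections 2–6; for uniform groups see [4] and [10], Section 2.2.

**(A)** If $\operatorname{Log}h_1,\dots,\operatorname{Log}h_l$ is a $\mathbb Z_p$-basis of $\operatorname{Log}H$, then $t\mapsto\mathbf h^t=h_1^{t_1}\cdots h_l^{t_l}$ is a global chart $\mathbb Z_p^l\to H$. Put $b_i=h_i-1$ and $\mathbf b^\alpha=b_1^{\alpha_1}\cdots b_l^{\alpha_l}$. The values $(\mathbf b^\alpha g)(f)$ are the Mahler coefficients of $t\mapsto f(\mathbf h^tg)$. Each $\lambda\in\tilde D$ has a unique convergent expansion $\sum d_{\alpha,g}\mathbf b^\alpha g$, with $g$ running through representatives of $G_0/H$. The norm

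$$\|\lambda\|_\xi=\max|d_{\alpha,g}|\,\rho^{|\alpha|}$$

is submultiplicative and independent of the choices. It satisfies $\|g\|_\xi=1$ for $g\in G_0$ and $\|h-1\|_\xi\le\rho$ for $h\in H$. For each fixed $H$ these norms define the topology of $\tilde D$.

**(B)** The completion $\tilde D_\xi$ is left and right noetherian, and its one-sided ideals are closed. The completion $D_\xi$ of $D$ for the quotient norm is a quotient of $\tilde D_\xi$.

**(C)** Let $V$ be an admissible locally analytic representation. Its strong dual $M$ is a $D$-module via $(\lambda m)(v)=\lambda\big(g\mapsto m(g^{-1}v)\big)$, and $M'=V$. The $D_\xi$-module $M_\xi=D_\xi\otimes_DM$ is finitely generated. It is a Banach space for the quotient topology from any $D_\xi$-linear surjection $D_\xi^k\to M_\xi$. The map $M\to M_\xi$ is continuous with dense image.

By (C), the continuous dual $V_\xi:=M_\xi'$ is a subspace of $V$, stable under $G_0$ and $\mathfrak g$. Let $V_\xi^{(\mathfrak n)}$ be the space of vectors in $V_\xi$ that are killed by some power $\mathfrak n^k\subset U(\mathfrak n)$.

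Put $X=\operatorname{Hom}(S_0,C^\times)$, and let $\mathbb Z[\![X]\!]$ be the $\mathbb Z[X]$-module of formal sums $\sum n_\psi e(\psi)$. A sequence in it converges if each coefficient is eventually constant. A representation $W$ of $S_0$ has the *formal character* $\operatorname{Ch}W=\sum n_\psi e(\psi)$ if $C\otimes_KW$ is the sum of its generalized weight spaces and these have finite dimensions $n_\psi$.

An element $\Theta\in\mathbb Z[\![X]\!]$ is *evaluable* on a subset of $S_0$ if $h\Theta=g$ for some $g,h\in\mathbb Z[X]$ such that the function $h$ has no zero on that subset. Its value there is $\Theta(s)=g(s)/h(s)$.

**Definition 1.1** ([2], Definition 9.4). A function $\theta$ on $S'\subset S_0$ is the *$\mathfrak n$-character* of $V$ on $S'$ if the following conditions hold.

(i) For large $\xi$ and $k$, the quotients $M_\xi/\mathfrak n^kM_\xi$ have formal characters, and these converge to some $\Theta_\xi$ as $k\to\infty$.

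(ii) For large $\xi$, the limit $\Theta_\xi$ is evaluable on $S'^{-1}$.

(iii) For each $s\in S'$ we have $\Theta_\xi(s^{-1})=\theta(s)$ for large $\xi$.

**Lemma 1.2.** Suppose that $M_\xi/\mathfrak nM_\xi$ is finite-dimensional and that $V_\xi^{(\mathfrak n)}$ has a formal character. Then every $\mathfrak n^kM_\xi$ is closed and of finite codimension. The limit $\Theta_\xi$ exists and is obtained from $\operatorname{Ch}V_\xi^{(\mathfrak n)}$ by inverting all weights.

*Proof.* The space $\mathfrak n^kM_\xi/\mathfrak n^{k+1}M_\xi$ is a quotient of $\mathfrak n^{\otimes k}\otimes M_\xi/\mathfrak nM_\xi$, so all codimensions are finite. Since $\mathfrak n^kM_\xi$ is a continuous linear image of a Banach space, it is closed by the open mapping theorem. Hence the dual of $M_\xi/\mathfrak n^kM_\xi$ is the subspace of $V_\xi$ killed by $\mathfrak n^k$. These subspaces increase to $V_\xi^{(\mathfrak n)}$, so their weight multiplicities increase to those of $V_\xi^{(\mathfrak n)}$. □

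## 2. Algebras of functions

**Lemma 2.1.** (i) If $H'\subset H$ and $r'\ge r$, then $\|\ \|_{(H,r)}\le\|\ \|_{(H',r')}$.

(ii) If $r^p\ge p^{-1}$, then $\|\ \|_{(H,r)}$ and $\|\ \|_{(H^p,r^p)}$ are equivalent.

Consequently, if $\xi\le\xi'$, then $\|\ \|_\xi$ is bounded by a multiple of $\|\ \|_{\xi'}$.

*Proof.* By (A), if one of our norms satisfies $\|b_i^k\|\le c\rho^k$ for all $i$ and $k$, then it is at most $c^l\|\ \|_{(H,r)}$. Applied to a basis of $H'$, with $c=1$, this proves (i).

For (ii), write $\|\ \|$ and $\|\ \|'$ for the two norms. The hypothesis implies $|p|\le\rho^{p-1}$. For $h\in H$ put $b=h-1$ and

$$b'=h^p-1=b^p+\sum_{0<j<p}\binom pj b^j.$$

Then $\|b'\|\le\rho^p$, whence $\|\ \|\le\|\ \|'$. Conversely we have $\|b'\|'\le\rho^p$ and

$$b^{k+p}=b'b^k-\sum_{0<j<p}\binom pj b^{k+j}.$$

The estimate $\|b^k\|'\le\rho^{k-p}$, trivial for $k<p$, therefore follows for all $k$ by induction. This proves (ii). The last assertion follows from (2). □

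**Remark 2.2.** Replace $(H,r)$ by $(H^p,r^p)$ as often as (ii) allows, and call the resulting group $H^\flat$. A larger radius allows at least as many replacements, so (2) implies $H'^\flat\subset H^\flat$. Thus for large $\xi$ we may assume, without changing $\tilde D_\xi$, that $H$ lies in any prescribed neighbourhood of $1$.

Let $A_\xi=D_\xi'$. This is the space of those $f\in C^{\mathrm{an}}(G_0,K)$ for which $\lambda\mapsto\lambda(f)$ is bounded with respect to $\|\ \|_\xi$. It is stable under left and right translation.

**Lemma 2.3.** (i) $A_\xi$ is a unital algebra under pointwise multiplication. Each locally analytic function lies in $A_\xi$ for large $\xi$.

(ii) There is an open subgroup $U\subset H$ such that, for $h\in U$, we have $h-1=\operatorname{Log}(h)\,u_h$ in $\tilde D_\xi$, with $u_h$ in the closure of $K[h]$.

(iii) The locally constant functions in $A_\xi$ are exactly the functions on $G_0/\Gamma_\xi$, for an open normal subgroup $\Gamma_\xi$. Each neighbourhood of $1$ contains $\Gamma_\xi$ for large $\xi$.

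*Proof.* (i) A function lies in $A_\xi$ if and only if its Mahler coefficients on each coset of $H$ are $O(\rho^{|\alpha|})$. The product $\binom t\alpha\binom t\beta$ is an integer-valued polynomial, hence an integral combination of the $\binom t\gamma$ with $|\gamma|\le|\alpha|+|\beta|$. Since $\rho<1$, the growth condition is preserved by products. Every locally analytic function is continuous on $\tilde D$, so it lies in some $A_\xi$. By Lemma 2.1 it lies in all later ones.

(ii) Differentiating $f(h^t)=\sum_k\binom tk(h-1)^k(f)$ at $t=0$ gives

$$\operatorname{Log}h=(h-1)\sum_{k\ge0}\frac{(1-h)^k}{k+1}.$$

On the open subgroup $U=\{h\in H:\|h-1\|_\xi<|p|\}$ the terms with $k\ge1$ have norm less than $1$. So the sum can be inverted by a geometric series.

(iii) A locally constant $f\in A_\xi$ vanishes on $\mathfrak gK[G_0]$, hence on $\mathfrak g\tilde D_\xi$. By (ii) it is left $U$-invariant. These functions thus form a unital subalgebra of the functions on the finite set $U\backslash G_0$. Such a subalgebra consists of all functions constant on the blocks of a partition. By translation invariance the blocks are the cosets of a normal subgroup $\Gamma_\xi$. For the last assertion, apply (i) to the characteristic function of a small open subgroup. □

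**Lemma 2.4.** Let $V$ be admissible, and let $E$ generate the $D$-module $M$. A vector $v$ lies in $V_\xi$ if and only if the function $g\mapsto m(g^{-1}v)$ lies in $A_\xi$ for all $m\in E$.

*Proof.* The condition says that $\lambda\mapsto(\lambda m)(v)$ extends continuously to $D_\xi$, which is clearly necessary. If it holds for $m\in E$, it holds for all $m\in M$. We then obtain a $D$-balanced form on $D_\xi\times M$, that is, a linear form on $M_\xi$ extending $v$. This form is continuous, as one sees by composing it with a surjection $D_\xi^k\to M_\xi$ of the shape $(\lambda_i)\mapsto\sum\lambda_i\otimes m_i$. □

# II. Calculation of $\mathfrak n$-characters

## 3. The principal series of the Iwahori subgroup

Let $G_0$ be the Iwahori subgroup of an alcove in the apartment of $S$. Let $N_0,P_0,S_0$ be its intersections with $N,P,S$. Multiplication $N_0\times P_0\to G_0$ is an isomorphism of $L$-analytic manifolds, for every choice of $P\supset S$ (cf. [13], 3.1.1, and [10], Section 3.3). For a locally analytic character $\chi:P_0\to K^\times$ put

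$$V=\operatorname{Ind}_{P_0}^{G_0}(\chi)=\{F\in C^{\mathrm{an}}(G_0,K):F(gy)=\chi(y)^{-1}F(g)\text{ for }y\in P_0\},$$

with $G_0$ acting by left translation. Let $a_1,\dots,a_d$ be the weights of $S$ on $\mathfrak n$, counted with multiplicity. The set

$$S'=\{s\in S_0:a_j(s)\ne1\text{ for all }j\}$$

contains all regular elements of $S_0$.

**Theorem 3.1.** The representation $V$ has an $\mathfrak n$-character on $S'$, namely

$$\theta(s)=\chi(s)\prod_{j=1}^d\frac1{(1-a_j(s)^{-1})\,|1-a_j(s)^{-1}|_L}.$$

Since $P$ is arbitrary, this covers the representations $\operatorname{Ind}_{P_w}^{G_0}(\chi_w)$ of [2], Theorem 13.1, for all Weyl group elements $w$.

The space $V$ is closed in $C^{\mathrm{an}}(G_0,K)$. By Hahn–Banach, $M$ is therefore a quotient of $D$, generated by the evaluation $\mu$ at $1$. In particular $V$ is admissible. As $\mu(g^{-1}F)=F(g)$, Lemma 2.4 gives $V_\xi=V\cap A_\xi$.

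For $n\in N_0$ and $y\in P_0$ put $\pi(ny)=n$ and $F_0(ny)=\chi(y)^{-1}$. We identify $C^{\mathrm{an}}(N_0,K)$ with $V$ by $f\mapsto F_0\cdot(f\circ\pi)$. Then $N_0$ acts by left translation, and

$$(sf)(n)=\chi(s)f(s^{-1}ns)\qquad(s\in S_0).$$

The logarithm $N\to\mathfrak n$ is an isomorphism of varieties. A basis of weight vectors thus gives coordinates $x_1,\dots,x_d$ on $N$ with

$$x_j(s^{-1}ns)=a_j(s)^{-1}x_j(n).\tag{3}$$

From now on let $\xi$ be so large that $A_\xi$ contains the finitely many functions $F_0$, $F_0^{-1}$ and $x_j\circ\pi$. By Lemma 2.3 (i),

$$V_\xi=\{f\in C^{\mathrm{an}}(N_0,K):f\circ\pi\in A_\xi\},$$

and this is an algebra containing $K[x]=K[x_1,\dots,x_d]$. By Lemma 2.3 (iii), its locally constant elements form the space $E_\xi$ of all functions on the finite set

$$G_0/\Gamma_\xi P_0=N_0/\Lambda_\xi,\qquad \Lambda_\xi:=N_0\cap\Gamma_\xi P_0=\pi(\Gamma_\xi).$$

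The open subgroups $\Lambda_\xi\subset N_0$ are normalized by $S_0$ and shrink to $1$. We let $S_0$ act on $K[x]$ and $E_\xi$ by conjugation alone.

**Lemma 3.2.** As a representation of $S_0$, we have $V_\xi^{(\mathfrak n)}=\chi\otimes K[x]\otimes E_\xi$.

*Proof.* Multiplication embeds $K[x]\otimes E_\xi$ into $V_\xi$. The image lies in $V_\xi^{(\mathfrak n)}$, because the unipotent group $N$ acts locally unipotently on $K[x]$.

Conversely, let $f\in V_\xi$ satisfy $\mathfrak n^kf=0$. For each $n\in N_0$, the Taylor series $\sum_j(\mathfrak x^jf)(n)/j!$ of $\mathfrak x\mapsto f(\operatorname{Exp}(-\mathfrak x)n)$ terminates. So $f$ is a polynomial near each point. By compactness it is a finite sum $\sum_\beta\varphi_\beta x^\beta$ with locally constant coefficients $\varphi_\beta$.

The right invariant vector fields trivialize the tangent bundle of the variety $N$. Hence each $\partial/\partial x_j$ is a $K[x]$-linear combination of operators from $\mathfrak n$, and therefore preserves $V_\xi$. If $|\beta|$ is maximal with $\varphi_\beta\ne0$, then $\beta!\,\varphi_\beta=\partial^\beta f\in V_\xi$. Thus $\varphi_\beta\in E_\xi$. Subtract $\varphi_\beta x^\beta$ and repeat. □

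**Lemma 3.3.** Let $s\in S'$. For large $\xi$ we have $\operatorname{tr}(s\,|\,E_\xi)=\prod_j|1-a_j(s)^{-1}|_L^{-1}$.

*Proof.* Define $\phi:N_0\to N_0$ by $\phi(n)=n^{-1}s^{-1}ns$. The trace counts the cosets $n\Lambda_\xi$ fixed by conjugation, which are those with $\phi(n)\in\Lambda_\xi$. So it equals

$$\operatorname{vol}\big(\phi^{-1}(\Lambda_\xi)\big)\big/\operatorname{vol}(\Lambda_\xi).$$

The differential of $\phi$ at $1$ is the invertible map $\operatorname{Ad}(s^{-1})-1$. Hence $\phi$ maps some open neighbourhood $\Omega$ of $1$ isomorphically onto another one, multiplying Haar measure by the constant $\prod_j|1-a_j(s)^{-1}|_L$. By (3), $\phi(n)=1$ only for $n=1$, so the compact set $\phi(N_0\setminus\Omega)$ misses $1$. For large $\xi$, the group $\Lambda_\xi$ is disjoint from this set and contained in $\phi(\Omega)$. The formula follows. □

The last lemma allows us to return from $V_\xi$ to $M_\xi$.

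**Lemma 3.4.** For large $\xi$, the space $M_\xi/\mathfrak nM_\xi$ is finite-dimensional.

*Proof.* By Remark 2.2 we may take $H$ so small that its elements with logarithm in $\mathfrak n$ or $\mathfrak p$ lie in $N$ or $P$, respectively. By (1) we can then choose the basis with $h_1,\dots,h_{l'}\in N_0$ and $h_{l'+1},\dots,h_l\in P_0$. For $i>l'$, the numbers $b_i^k(F_0)=(\chi(h_i)^{-1}-1)^k$ are $O(\rho^k)$, so $|\chi(h_i)^{-1}-1|\le\rho$.

Let $\Pi:\tilde D\to\tilde D$ be the transpose of $f\mapsto F_0\cdot(f\circ\pi)$, so that $\Pi(ny)=\chi(y)^{-1}n$. As $ny$ runs through representatives of $G_0/H$, the elements $n\mathbf b^\alpha y$ form an orthogonal basis of $\tilde D_\xi$ with norms $\rho^{|\alpha|}$. Their images

$$\Pi(n\mathbf b^\alpha y)=\chi(y)^{-1}\prod_{i>l'}\big(\chi(h_i)^{-1}-1\big)^{\alpha_i}\cdot n\,b_1^{\alpha_1}\cdots b_{l'}^{\alpha_{l'}}$$

have norm at most $\rho^{|\alpha|}$. So $\Pi$ extends to a continuous projection of $\tilde D_\xi$ onto the closure $B$ of $K[N_0]$. By density it is left $B$-linear and satisfies $\lambda\mu=\Pi(\lambda)\mu$ in $M_\xi$. Hence $M_\xi=B\mu$.

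The logarithmic series shows that $\mathfrak n\subset B$. Applying $\Pi$ gives $\mathfrak nB=B\cap\mathfrak n\tilde D_\xi$, which is closed by (B). By Lemma 2.3 (ii), it contains $(h-1)B$ for all $h\in U\cap N_0$. The dense image of $K[N_0]$ in the Banach space $B/\mathfrak nB$ is therefore finite-dimensional. So $B/\mathfrak nB$ is finite-dimensional, and so is its quotient $M_\xi/\mathfrak nM_\xi$. □

*Proof of Theorem 3.1.* The monomial $x^\beta$ has weight $a^{-\beta}=\prod_ja_j^{-\beta_j}$. Each weight occurs for only finitely many $\beta$, since the $a_j$ lie in an open half-space and $S_0$ is Zariski dense in $S$. By Lemma 3.2,

$$\operatorname{Ch}V_\xi^{(\mathfrak n)}=e(\chi)\operatorname{Ch}(E_\xi)\sum_{\beta\in\mathbb N^d}e(a^{-\beta}).$$

Multiplication by $\prod_j(1-e(a_j^{-1}))$, which has no zero on $S'$, turns this into $e(\chi)\operatorname{Ch}(E_\xi)\in\mathbb Z[X]$. By Lemmas 3.4 and 1.2, conditions (i) and (ii) of Definition 1.1 hold, and

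$$\Theta_\xi(s^{-1})=\frac{\chi(s)\operatorname{tr}(s\,|\,E_\xi)}{\prod_j(1-a_j(s)^{-1})}\qquad(s\in S').$$

Lemma 3.3 now gives condition (iii) with the asserted function $\theta$. □

## 4. The smooth case

We return to general $G_0$ and $S_0$. Let $V$ be an admissible smooth representation of an open subgroup $G_1\supset G_0$. It is also admissible as a locally analytic representation ([12], Theorem 6.6). A *classical character* of $V$ on an open set $G'\subset G_1$ is a locally constant function $\theta$ such that $\operatorname{tr}(f\,|\,V)=\int f\theta$ for all locally constant $f$ with compact support in $G'$.

**Theorem 4.1** ([2], Theorem 10.5, (ii)⇒(i)). If $V$ has the classical character $\theta$ on $G'$, then it has the $\mathfrak n$-character $\theta$ on $S_0\cap G'$.

*Proof.* All matrix coefficients are locally constant. So Lemmas 2.4 and 2.3 (iii) give $V_\xi=V^{\Gamma_\xi}$. This space is finite-dimensional and killed by $\mathfrak n$, and hence so is $M_\xi$. Thus $\Theta_\xi(s^{-1})=\operatorname{tr}(s\,|\,V^{\Gamma_\xi})$. This is the trace on $V$ of the normalized characteristic function of $s\Gamma_\xi$. For large $\xi$ the coset $s\Gamma_\xi$ lies in $G'$ and $\theta$ is constant on it, so the trace is $\theta(s)$. □

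**Remark 4.2.** Theorem 10.5 of [2] also asserts a converse: if an $\mathfrak n$-character on an open subset of $S_0$ extends to a locally constant function near that subset, then it comes from a classical character. This is false in general.

Take $G=\mathbb Q_3^\times$, $G_0=G_1=\{\pm1\}\times\gamma^{\mathbb Z_3}$ with $\gamma=4$, and $S_0=\{\pm1\}$. Let $K$ contain a primitive cube root of unity $\zeta$. On $W_n^\pm=K[T]/(T^{3^n}-\zeta^{\pm1})$ let $\gamma$ act as $T$ and $-1$ as $\pm1$. Then $V=\bigoplus_n(W_n^+\oplus W_n^-)$ is admissible, and its invariants under $\gamma^{3^k}$ are the sum over $n<k$.

On these invariants $-1$ has trace $0$, so $V$ has the $\mathfrak n$-character $0$ on $\{-1\}$. But $-\gamma^{3^n}$ has trace $3^n(\zeta-\zeta^{-1})\ne0$ for all $k>n$. Since $-\gamma^{3^n}\to-1$, there is no classical character near $-1$.

## 5. The principal series of $\mathrm{SL}_2(\mathbb Q_p)$

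Let $G=\mathrm{SL}_2(\mathbb Q_p)$, and let $G_0$ consist of the integral matrices that are lower triangular modulo $p$. Let $\mathfrak n$ be spanned by $\mathfrak e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For $s=\operatorname{diag}(a,a^{-1})$ with $a\in\mathbb Z_p^\times\setminus\{\pm1\}$ put $\nu=|1-a^2|^{-1}$.

Let $\chi:\mathbb Q_p^\times\to K^\times$ be a locally analytic character whose derivative $c=\chi'(1)$ satisfies $|c|\le1$. Put $m_0=1-c$ if $-c\in\mathbb N$, and $m_0=0$ otherwise. Let $V$ be induced from the character $s\mapsto\chi(a)^{-1}$ of the lower Borel subgroup. Theorem 12.7 of [2] asserts that $V$ has the $\mathfrak n$-character

$$\frac{\nu\,\chi(a)^{-1}}{1-a^{-2}}+\frac{(\nu-a^{2m_0})\,\chi(a)}{1-a^2}.\tag{4}$$

In this section we read Definition 1.1 with $\mathfrak n^kM_\xi$ replaced by its closure; Remark 5.3 shows that this is necessary. Put $\sigma_0=p^{-p/(p-1)}$. Let $\sigma$ be the unique number of the form $\rho^{p^k}$, $k\in\mathbb N$, in the interval $[\sigma_0,\,p^{-1/(p-1)})$.

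**Proposition 5.1.** In the following two cases, $\Theta_\xi$ exists and is evaluable on the regular elements for large $\xi$. For fixed $s$ and large $\xi$ it has the stated value.

(i) Suppose that $\sigma\ge p^{-1}$, or that $c\in\mathbb Z_p$ and $\sigma>\sigma_0$. Then

$$\Theta_\xi(s^{-1})=\frac{\nu\,\chi(a)^{-1}+(\nu-1)\,\chi(a)\,(a^2)^{-c}}{1-a^{-2}}+\chi(a)\,\frac{1-a^{2m_0}}{1-a^2}.$$

Here $(a^2)^{-c}$ is given by the binomial series, and the term containing it is omitted if $\nu=1$.

(ii) Suppose that $\chi=1$ and $\sigma=\sigma_0$. Then for $\nu>1$,

$$\Theta_\xi(s^{-1})=\frac{2\nu-p}{1-a^{-2}}+p.$$

*Proof.* The Bruhat decomposition gives $V=V^+\oplus V^-$ over $G_0$. The summands are the representations of Section 3 for the lower and the upper Borel subgroup. By Theorem 3.1, $V^+$ contributes $\nu\chi(a)^{-1}/(1-a^{-2})$. Restriction to the matrices $\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$ identifies $V^-$ with $C^{\mathrm{an}}(\mathbb Z_p,K)$, and

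$$(sf)(z)=\chi(a)f(a^2z),\qquad \mathfrak ef=czf+z^2f'.$$

By duality, as in Lemma 1.2, we have to find the kernels of the powers of $\mathfrak e$ on $V_\xi^-$.

**Step 1: the space $V_\xi^-$.** Let $m\mathbb Z_p$, with $m$ a power of $p$, correspond to the lower unipotent matrices in $H$. The projection of Lemma 3.4 shows that $f\in V_\xi^-$ if and only if $f$ is bounded on $B$. This means that the Mahler coefficients of all functions $t\mapsto f(z_0+mt)$ are $O(\rho^n)$.

For the commutative group $\mathbb Z_p$, the proof of Lemma 2.1 (ii) lets us replace $(m,\rho)$ by $(pm,\rho^p)$ whenever $|p|\le\rho^{p-1}$. We end with a pair $(q,\sigma)$. On the disc $|b|\le\sigma$ the logarithm is an isometric automorphism, so the powers $\log(1+b)^n$ form an orthogonal basis with norms $\sigma^n$. Hence $f\in V_\xi^-$ if and only if, on each coset of $q\mathbb Z_p$,

$$f(z_0+qt)=\sum_n f_n\frac{t^n}{n!}\qquad\text{with } f_n=O(\sigma^n).$$

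In particular $q\mathbb Z_p=\Lambda_\xi$, so $q\ge\nu$ for large $\xi$. Then multiplication by $a^2$ fixes exactly $\nu$ cosets.

**Step 2: proof of (i).** On the coset $q\mathbb Z_p$ we have $\mathfrak ez^j=(c+j)z^{j+1}$. So the $\mathfrak n$-adically finite vectors there are spanned by the $z^j$ with $j<m_0$. They give the last term of the formula.

On any other coset, the power series solutions of the differential equation $\mathfrak e^kf=0$ are spanned by the $k$ functions $(z/z_0)^{-c-j}$, $0\le j<k$. With $u=q/z_0$, their coefficients are

$$f_n=n!\binom{-c-j}{n}u^n.$$

We have $|f_n|\le|u|^n\le p^{-n}$, and $|f_n|\le|n!|\,p^{-n}$ if $c\in\mathbb Z_p$. Since $|n!|^{1/n}\to p^{-1/(p-1)}$, all these functions lie in $V_\xi^-$ in case (i).

These cosets therefore contribute $\bigoplus_{j\ge0}z^{-j}E$, where $E$ is spanned by the functions $(z/z_0)^{-c}$, one on each nonzero coset. The element $s$ permutes the corresponding lines. It fixes $\nu-1$ of them and acts on each of those by $\chi(a)(a^2)^{-c}$. Summing the geometric series proves (i).

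**Step 3: proof of (ii).** The cosets with $|u|\le p^{-2}\le\sigma_0$ contribute as before, and $\nu-p$ of them are fixed. Consider one of the $p-1$ cosets with $|u|=p^{-1}$. A nonconstant combination of the functions $(z/z_0)^{-j}$ has coefficients $f_n=n!(-u)^nQ(n)$ for $n\ge1$, with a nonzero polynomial $Q$. If $\operatorname{ds}(n)$ denotes the sum of the $p$-adic digits of $n$, then

$$|f_n|\,\sigma_0^{-n}=|Q(n)|\,p^{\operatorname{ds}(n)/(p-1)}.$$

Choose $n_0$ with $Q(n_0)\ne0$. The right side is unbounded along $n=n_0+p^i(p^i-1)$, $i\to\infty$. So each of these cosets contributes only the constants, as does $q\mathbb Z_p$. All $p$ of them are fixed when $\nu>1$, and (ii) follows. □

**Corollary 5.2.** Let $\chi=1$ and $\nu>1$. Then the net $\Theta_\xi(s^{-1})$ is not eventually constant, and it differs from (4) on a cofinal set.

*Proof.* Put $\tau=(1-a^{-2})^{-1}$, so that $|2\tau|>1$. Both cases of Proposition 5.1 occur cofinally, with the distinct values $(2\nu-1)\tau+1$ and $(2\nu-p)\tau+p$. Formula (4) gives $\nu+\tau$, which differs from the first value by $(\nu-1)(2\tau-1)\ne0$. □

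For $\nu=1$, Proposition 5.1 (i) agrees with (4). The discrepancy for $\nu>1$ has two sources in [2]. The estimate $|c_{j,k,i}|\le1$ in the proof of Lemma 12.3 fails when $p$ divides $i$. Also, Step 2 of the proof of Theorem 12.7 rearranges a triple series that is not summable in $\mathbb Z[\![X]\!]$.

**Remark 5.3.** Without closures, already condition (i) of Definition 1.1 fails for $\chi=1$. By Step 1, the forms $\partial^n:f\mapsto f^{(n)}(0)$ are an orthogonal basis of the summand of $M_\xi^-\simeq B$ belonging to $q\mathbb Z_p$. They satisfy

$$\mathfrak e\,\partial^{n+1}=-n(n+1)\,\partial^n,\qquad s\,\partial^n=a^{-2n}\partial^n.$$

Let $W$ be the closed span of the $\partial^n$ with $n=(p-1)p^i$, $i\ge1$. Then $W\cap\mathfrak nM_\xi$ is the image of the diagonal operator $\partial^n\mapsto n\partial^n$ on $W$. This image is dense and proper, so it has infinite codimension. It contains $(s-1)W$ for all $s\in S_0$, because $|a^{-2n}-1|\le|n|$. Hence the trivial weight has infinite multiplicity in $M_\xi/\mathfrak nM_\xi$, and no $M_\xi/\mathfrak n^kM_\xi$ with $k\ge1$ has a formal character.
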